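\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\cR}{{\cal R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}\,}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{Sharp boundary stabilization of transmission problems\\ with trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We consider waves in $m+1$ layers surrounding an obstacle, with damping on the outer boundary. We show that, as long as it grows polynomially, the resolvent has the same size as the cutoff resolvent of the obstacle alone. This reduces the loss $(\log|\lambda|)^{2^{m+1}}$ in a theorem of Cardoso and Vodev to $\log|\lambda|$, and the layers need not be convex. For the wave equation the new bound, the pole-free region and the decay rate $e^{-\gamma\sqrt t}$ are optimal. In particular, the resonance-free strip expected by these authors need not exist. We also prove their conjecture on two transparent convex bodies, with the non-trapping bound.

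\section{Introduction and statement of results}

Let $\Omega_0\Subset\Omega_1\Subset\dots\Subset\Omega_{m+1}$, $m\ge0$, be non-empty bounded open subsets of $\R^n$, $n\ge2$, with smooth boundaries $\Gamma_k$ and outer unit normals $\nu$. Suppose that $\R^n\setminus\Omega_0$ is connected. Put $\Omega=\Omega_{m+1}\setminus\overline\Omega_0$, and let $c(x)$ equal a constant $c_k$ in $\Omega_k\setminus\Omega_{k-1}$. This paper concerns the decay, as $t\to+\infty$, of the solutions in $\Omega$ of
$$(i\partial_t-c^2\Delta)u^0=0,\qquad Bu^0|_{\Gamma_0}=0,\qquad(\partial_\nu+ia)u^0|_{\Gamma_{m+1}}=0,\eqno{(1.1)}$$
$$(\partial_t^2-c^2\Delta)u^1=0,\qquad Bu^1|_{\Gamma_0}=0,\qquad(\partial_\nu+a\partial_t)u^1|_{\Gamma_{m+1}}=0.\eqno{(1.2)}$$
Here $B=Id$ or $B=\partial_\nu$, the solutions and their normal derivatives have no jump across $\Gamma_1,\dots,\Gamma_m$, and
$$c_1>c_2>\dots>c_{m+1}>0,\qquad a\in C(\Gamma_{m+1}),\quad a>0.\eqno{(1.3)}$$
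Our only assumption on the shape of the layers is
$$\langle x-y,\nu(x)\rangle>0\quad\mbox{for}\quad x\in\Gamma_k,\ y\in\overline\Omega_0,\ 1\le k\le m+1.\eqno{(1.4)}$$
It is automatic when $\Omega_1,\dots,\Omega_{m+1}$ are convex, but it does not require convexity.

For $j=0,1$ and $v\in L^2(\Omega)$, let $u=R^j(\lambda)v$ be the solution of
$$(\lambda^2+c^2\Delta)u=v,\qquad Bu|_{\Gamma_0}=0,\qquad(\partial_\nu+i\lambda^ja)u|_{\Gamma_{m+1}}=0.$$
For $0\le k\le m$, let $\cR_k(\lambda)$ be the outgoing resolvent of the same equation in $\R^n\setminus\overline\Omega_0$, with speed $c_{k+1}$ everywhere outside $\Omega_k$. It is defined for $\im\lambda<0$ and continued meromorphically. Thus $\cR_0$ is the resolvent of the obstacle alone. Let $\chi$ be the characteristic function of a ball $\{|x|<\rho_0\}\supset\overline\Omega_{m+1}$; the choice of the cutoff is immaterial. None of these resolvents has a non-zero real pole. Norms without subscript are $L^2$ norms, or operator norms on $L^2$.

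Cardoso and Vodev \cite{CV} studied (1.1) and (1.2) under the hypothesis that, for some $C_1,C_2,p>0$,
$$\chi\cR_0(\lambda)\chi\ \mbox{ is holomorphic and }O(|\lambda|^p)\mbox{ for }\ |\im\lambda|\le C_1,\ |\re\lambda|\ge C_2.\eqno{(1.5)}$$
The basic example is a pair of strictly convex bodies with $B=Id$ (see \cite{I}, \cite{G}, and \cite{Va} for $n=2$). For strictly convex layers, their main theorem gives
$$\|R^j(\lambda)\|\le C|\lambda|^{-j}(\log|\lambda|)^{2^{m+1}},\qquad\lambda\in\R,\ |\lambda|\gg1.$$
For $\cR_k$ they obtain the loss $(\log|\lambda|)^{2^k}$. The loss is squared at each boundary, because it multiplies the Cauchy data in their a priori estimate. The more recent estimate \cite[Theorem 2.1]{V2} has the same feature, and it loses a further factor $|\lambda|^{1/2}$ in the absence of strict convexity. We show that the layers cost nothing.

\begin{Theorem}
Suppose that (1.3) and (1.4) hold. Let $M(\lambda)$ be any one of the functions $1+|\lambda|\|R^1(\lambda)\|$ and $1+|\lambda|\|\chi\cR_k(\lambda)\chi\|$, $0\le k\le m$. For every $N\ge1$ there is $C>0$ such that, for $j=0,1$ and all $0\le k\le m$,
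$$\|R^j(\lambda)\|\le C|\lambda|^{-j}M(\lambda),\qquad\|\chi\cR_k(\lambda)\chi\|\le C|\lambda|^{-1}M(\lambda)\eqno{(1.6)}$$
at every real $\lambda$ with $|\lambda|\ge C$ and $M(\lambda)\le|\lambda|^N$. In particular, (1.5) implies
$$\|R^j(\lambda)\|\le C|\lambda|^{-j}\log|\lambda|,\qquad\|\chi\cR_k(\lambda)\chi\|\le C|\lambda|^{-1}\log|\lambda|\eqno{(1.7)}$$
for real $\lambda$ with $|\lambda|\ge C$. In that case $R^1$ and $\chi\cR_k\chi$ are holomorphic and satisfy (1.7) in the region $|\im\lambda|\le(C\log|\lambda|)^{-1}$, $|\re\lambda|\ge C$.
\end{Theorem}

For a solution of (1.2), write $E_s(t)=\|\nabla u^1(t)\|_{H^s(\Omega)}+\|\partial_tu^1(t)\|_{H^s(\Omega)}$. The next statement replaces the power $t^{1/(2^{m+1}+1)}$ of \cite[Corollary 1.4]{CV} by $t^{1/2}$.

\begin{corol}
Suppose that (1.3)--(1.5) hold. There is $\gamma>0$ such that, for $0<\varepsilon<1/2$ and $t\ge0$,
$$\|u^0(t)\|\le C_\varepsilon e^{-\gamma\varepsilon\sqrt t}\|u^0(0)\|_{H^\varepsilon},\qquad E_0(t)\le C_\varepsilon e^{-\gamma\varepsilon\sqrt t}E_\varepsilon(0).$$
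\end{corol}

In the remark after their Theorem 3.2, Cardoso and Vodev ask whether (1.5) forces every $\chi\cR_k\chi$ to be holomorphic in a strip, and they expect that it does. The answer is negative. Indeed, our results for the wave equation cannot be improved, even for strictly convex layers.

\begin{Theorem}
Let $n\ge2$, $m=1$, $c_1>c_2>0$ and $B=Id$. Let $\omega$ be a positive continuous function tending to $+\infty$ at $+\infty$. There exist a union $\Omega_0$ of two disjoint strictly convex bodies, a strictly convex $\Omega_1$, a ball $\Omega_2$ and a constant $a>0$ with the following properties. Here $T$ is either $R^1$ or $\chi\cR_1\chi$.

{\rm(i)} $\limsup_{\lambda\to+\infty}\lambda\|T(\lambda)\|/\log\lambda>0$.

{\rm(ii)} $T$ has poles $\lambda_l$ with $\re\lambda_l\to+\infty$ and $0<\im\lambda_l<\omega(\re\lambda_l)/\log\re\lambda_l$.

{\rm(iii)} For every $s>0$ there is $C_s$ such that, for each large $t$, some non-zero solution of (1.2) with data in $C_0^\infty(\Omega_1\setminus\overline\Omega_0)$ satisfies $E_0(t)\ge e^{-C_s\sqrt t}E_s(0)$.
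\end{Theorem}

The theorem does not cover $R^0$, and we do not know whether the logarithm is needed in (1.7) when $j=0$. A phenomenon similar to (ii) and (iii) was found by Burq and Christianson \cite{BC} for interior damping on a surface of revolution. No separation of variables is available here, and the poles are obtained for a generic $\Omega_1$ near an ellipsoid.

We turn to transparent obstacles. Let ${\cal O}_1,{\cal O}_2$ be bounded convex domains with smooth boundaries and disjoint closures. Let $c=\widetilde c_i>c_1$ in ${\cal O}_i$ and $c=c_1$ elsewhere, and let $\widetilde\cR_0(\lambda)$ be the outgoing resolvent of $\lambda^2+c^2\Delta$ in $\R^n$. It is conjectured in \cite{CV} that $\widetilde\cR_0$ satisfies (1.5) when the bodies are strictly convex. For a single body the non-trapping bound is due to \cite{CPV} in the strictly convex case, and to \cite{MS} in the star-shaped case. We prove that it persists for two bodies, although rays are trapped between them.

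\begin{Theorem}
There is $C>0$ such that $\chi\widetilde\cR_0(\lambda)\chi$ is holomorphic for $|\im\lambda|\le1/C$, $|\re\lambda|\ge C$, and satisfies there
$$\|\chi\widetilde\cR_0(\lambda)\chi\|\le C|\lambda|^{-1}.\eqno{(1.8)}$$
Suppose moreover that (1.3) and (1.4) hold with $\Omega_0={\cal O}_1\cup{\cal O}_2$, and replace the condition $Bu=0$ by transmission into the bodies. Then $\|R^j(\lambda)\|\le C|\lambda|^{-j}$ for real $\lambda$ with $|\lambda|\ge C$. Consequently $\|u^0(t)\|\le Ce^{-t/C}\|u^0(0)\|$ and $E_0(t)\le Ce^{-t/C}E_0(0)$, with norms taken over $\Omega_{m+1}$.
\end{Theorem}

Several known ideas enter the proofs. We use Morawetz multipliers \cite{M}; the favourable sign of the interface terms is exploited in \cite{PV}, \cite{MS}, and for observability in \cite{EIMO}. A multiplier whose axial component vanishes in the gap between two obstacles appears in \cite{CSGS}. The obstacle is treated as a black box, as in \cite{BZ} and \cite{CV}. The square-root gain in (2.4) is the mechanism of Datchev and Vasy \cite{DV}. The use of complex symmetry to handle multiplicative perturbations is due to Sj\"ostrand \cite{S}, and several complex variables were applied to generic lower bounds for resonances in \cite{CH}.

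Section 2 contains the proofs of Theorem 1.1 and Corollary 1.2, and Section 3 that of Theorem 1.4. In Section 4 we reduce Theorem 1.3 to two propositions, which are proved in Sections 5 and 6.

\section{The case $\Omega_0$ arbitrary}

By symmetry it is enough to consider $\re\lambda>0$. For real $\lambda\gg1$ put
$$h=\lambda^{-1},\qquad q=c^{-2},\qquad P=h^2\Delta+q,\qquad\|u\|_{1,S}^2=\|u\|_{L^2(S)}^2+\|h\nabla u\|_{L^2(S)}^2.$$
The transmission conditions mean that $u$ is $H^2$ across the interfaces.

Let ${\cal F}(z)$ be the free outgoing resolvent with speed $c_{k+1}$. Cut off to any ball, it is $O(|z|^{s-1}):L^2\to H^s$ for $s=0,1,2$, $|\im z|\le2$ and $\re z\gg1$. Fix $\zeta_0\in C_0^\infty(\{|x|<\rho_0\})$ equal to $1$ near $\overline\Omega_{m+1}$. If $u=\cR_k(z)\chi v$, then
$$(1-\zeta_0)u={\cal F}(z)g,\qquad g=(1-\zeta_0)\chi v-c^2[\Delta,\zeta_0]u,\qquad\|g\|\le C(\|v\|+|z|\|\chi u\|).\eqno{(2.1)}$$
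Hence the norm of $u$ on any fixed ball is at most $C(\|\chi u\|+|z|^{-1}\|v\|)$.

For the bounded problems let $D=\Omega_{m+1}$. For the exterior problems let $D$ be a fixed, sufficiently large ball centred at $0$. Norms of solutions are taken on $D\setminus\overline\Omega_0$, and we set
$$|u|_\partial^2=\int_{\partial D}\left(|u|^2+|h\partial_\nu u|^2\right).$$
Let $u=R^j(\lambda)v$ or $u=\cR_k(\lambda)\chi v$, and put $j=1$ in the second case. Then $Pu=hf$, where $f=hq\chi v$, and
$$|u|_\partial^2\le Ch^{j-1}\|f\|\|u\|+O(h^\infty)\|u\|^2.\eqno{(2.2)}$$
Indeed, Green's formula gives $|\im\int_{\partial D}h\partial_\nu u\,\bar u|\le\|f\|\|u\|$. For the bounded problems, (2.2) follows from the boundary condition. For the exterior ones, it follows from interior regularity and Burq's estimate \cite[Proposition 2.2]{B1}: an outgoing solution of the free Helmholtz equation in $|x|>\rho_0$ satisfies
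$$|u|_\partial^2\le C\Big|\im\int_{\partial D}h\partial_\nu u\,\bar u\Big|+Ce^{-1/(Ch)}\int_{|x|=2\rho_0}\left(|u|^2+|h\nabla u|^2\right).$$

We deduce (1.6) from the next estimate, which crosses all the layers at once and makes no use of the equation near $\Omega_0$.

\begin{prop}
There is a compact set $K_0$ with $\overline\Omega_0\subset K_0\subset\Omega_1$ such that, with $S=D\setminus K_0$, the above solutions satisfy, for every $N$,
$$\|u\|_{1,S}\le C_N\left(\|f\|+|u|_\partial+h^N\|u\|\right).\eqno{(2.3)}$$
\end{prop}

Let $G:f\mapsto u$ be the solution operator of the problem which defines $M=M(\lambda)$. Then $\|Gf\|\le CM\|f\|$. Since $M\le h^{-N}$, (2.2) and (2.3) give $\|Gf\|_{L^2(S)}\le CM^{1/2}\|f\|$. The operator $G$ is symmetric for the bilinear pairing $(f,g)=\int fg$. Therefore
$$\|Gg\|_{L^2(\Omega)}\le CM^{1/2}\|g\|\quad\mbox{if}\quad{\rm supp}\,g\subset\Omega_1\setminus K_0.\eqno{(2.4)}$$
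Now let $u$ solve $Pu=hf$ for any of our problems, and let $\zeta\in C_0^\infty(\Omega_1)$ equal $1$ near $K_0$. All the problems coincide in $\Omega_1$, so $\zeta u=G(\zeta f+h[\Delta,\zeta]u)$. By (2.4), (2.3) and (2.2),
\begin{align*}
\|u\|&\le CM\|f\|+CM^{1/2}\|u\|_{1,S}\\
&\le CM\|f\|+C\left(Mh^{j-1}\|f\|\|u\|\right)^{1/2}+Ch^{N/2}\|u\|.
\end{align*}
Thus $\|u\|\le CMh^{j-1}\|f\|\le CMh^j\|v\|$, which is (1.6).

Condition (1.5) implies $\|\chi\cR_0(\lambda)\chi\|\le C\lambda^{-1}\log\lambda$ for large real $\lambda$; see \cite[Lemma 4.7]{B2}, or the case $k=0$ of \cite[Theorem 3.2]{CV}. This gives (1.7). The last assertion of Theorem 1.1 follows from Lemma 2.2 below.

\medskip
{\it Proof of Proposition 2.1.} We may assume that $u$ is $H^2$ up to $\partial D$. To see this, add to $u$ solutions $w_i$ of $(\Delta-1)w_i=0$ in $D$, chosen so that $\partial_\nu(u+w_i)$ is smooth and $\partial_\nu w_i\to0$ in $L^2(\partial D)$. The argument below uses no boundary condition, and all the terms of (2.3) pass to the limit.

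Let $\Sigma$ be the union of the interfaces, and let $[q]>0$ be the outer value of $q$ minus the inner one. Let $\varphi\in C^4(\overline D)$ be real and vanish near $\overline\Omega_0$, and put $Lu=2\nabla\varphi\cdot\nabla u+(\Delta\varphi)u$. We have $\re(u\overline{Lu})={\rm div}(|u|^2\nabla\varphi)$. Integration by parts gives
$$2\int_D\varphi''(h\nabla u,h\nabla\bar u)+\int_\Sigma[q]\,\partial_\nu\varphi\,|u|^2=-\re\int_DPu\,\overline{Lu}+\frac{h^2}2\int_D\Delta^2\varphi\,|u|^2+{\cal B},\eqno{(2.5)}$$
$${\cal B}=\int_{\partial D}\Big(h^2\re(\partial_\nu u\,\overline{Lu})+\partial_\nu\varphi\,(q|u|^2-|h\nabla u|^2)-\frac{h^2}2\partial_\nu\Delta\varphi\,|u|^2\Big).$$
If $\partial_\nu\varphi>0$ on $\partial D$, the term $-\partial_\nu\varphi|h\nabla u|^2$ absorbs the tangential derivatives, so ${\cal B}\le C|u|_\partial^2$. Similarly, for a real cutoff $\zeta$ which is constant near $\partial D$ and vanishes near $\overline\Omega_0$,
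$$\int_D\zeta^2\left(q|u|^2-|h\nabla u|^2\right)=\re\int_D\zeta^2Pu\,\bar u-\frac{h^2}2\int_D\Delta(\zeta^2)|u|^2-h^2\re\int_{\partial D}\zeta^2\partial_\nu u\,\bar u.\eqno{(2.6)}$$

The inequality (1.4) is affine in $y$, so it holds on a neighbourhood of the convex hull of $\overline\Omega_0$. In this neighbourhood choose a compact convex set $K\supset\overline\Omega_0$ whose boundary is smooth and has positive principal curvatures. It cannot meet $\Gamma_1$, so $K\subset\Omega_1$. Outside $K$ the function $d={\rm dist}(\cdot,K)$ is smooth, and $d''$ is positive definite on $(\nabla d)^\perp$. Moreover $\nabla d(x)=(x-y)/d(x)$, where $y\in K$ is the nearest point. Hence $\partial_\nu d>0$ on $\Sigma\cup\partial D$.

Fix $0<\delta_0<{\rm dist}(K,\Gamma_1)$, and put $K_0=\{d\le\delta_0\}$ and $S_\delta=D\cap\{d>\delta\}$. For $0<\delta<\delta_0$ take $\varphi=(d-\delta)_+^5$. Then $\varphi''\ge C^{-1}|\nabla\varphi|\,Id$ on $D$, and therefore
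$$\Big|\int_DPu\,\overline{Lu}\Big|\le\int_D\varphi''(h\nabla u,h\nabla\bar u)+C\|f\|^2+Ch^2\|u\|_{L^2(S_\delta)}^2.$$
The interface term in (2.5) is non-negative. So (2.5) bounds $h\nabla u$ on $S_{\delta'}$ for each $\delta'>\delta$, and (2.6) then bounds $u$. We obtain
$$\|u\|_{1,S_{\delta'}}\le C_{\delta,\delta'}\left(\|f\|+|u|_\partial+h\|u\|_{L^2(S_\delta)}\right),\qquad0<\delta<\delta'\le\delta_0.$$
Iterating this inequality between $\delta_0$ and $\delta_0/2$ proves (2.3).
\eproof

As in \cite[Section 2]{CV}, the problems (1.1) and (1.2) are solved by contraction semigroups $e^{it{\cal A}_j}$. Here ${\cal A}_0=-c^2\Delta$ on $L^2(\Omega,q\,dx)$, and ${\cal A}_1(u,v)=-i(v,c^2\Delta u)$ on the energy space, where $u$ is taken modulo constants if there is no Dirichlet condition. Both generators have compact resolvent and no real eigenvalue. For the exterior problems, the next lemma follows an idea of Vodev \cite{V1}.

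\begin{lemma}
Let $M=M(\lambda)$ be as in Theorem 1.1, with $\lambda\gg1$. The resolvent which defines $M$ is holomorphic, with norm at most $CM/\lambda$, in the disc $|z-\lambda|\le1/(CM)$. If this resolvent is $R^1$, then also $\|({\cal A}_1-\lambda)^{-1}\|\le CM$ on the energy space.
\end{lemma}

{\it Proof.} Let $u=\cR_k(z)\chi v$, where $|z-\lambda|\le1$ and $z$ is not a pole. With $g$ as in (2.1), put $w=(1-\zeta_0)({\cal F}(\lambda)-{\cal F}(z))g$. Outside ${\rm supp}\,\zeta_0$ we have $u+w={\cal F}(\lambda)g$. Thus $u+w$ is $\lambda$-outgoing, and $(\lambda^2+c^2\Delta)(u+w)$ vanishes for $|x|>\rho_0$. Cauchy's estimate for ${\cal F}$ gives
$$\lambda\|\chi w\|+\|\chi(\lambda^2+c^2\Delta)w\|\le C|z-\lambda|\|g\|.$$
Consequently $\|\chi u\|\le CM(h\|v\|+|z-\lambda|\|\chi u\|)$. This proves the bound in the disc, and the bound excludes poles.

Now consider $R^1$. Let $H_h^1$ be $H^1(\Omega)$ with the norm $\|\cdot\|_{1,\Omega}$, and with zero trace on $\Gamma_0$ if $B=Id$. The operator $R^1(\lambda)c^2$ is $O(hM)$ on $L^2$. By the real part of Green's formula it is $O(hM):L^2\to H_h^1$. By transposition and the same formula, it is $O(hM):(H^1_h)'\to H_h^1$. If $({\cal A}_1-\lambda)(u,v)=(f,g)$ and $w=u+hf$, then $v=i\lambda w$ and
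$$\int_\Omega(\lambda^2qw\phi-\nabla w\cdot\nabla\phi)-i\lambda\int_{\Gamma_{m+1}}aw\phi=\int_\Omega(iqg\phi-h\nabla f\cdot\nabla\phi),\qquad\phi\in H_h^1.$$
So $\|w\|_{1,\Omega}\le ChM(\|\nabla f\|+\|g\|)$, which gives the bound for $({\cal A}_1-\lambda)^{-1}$. A Neumann series extends it to the disc. Finally, the second component of $({\cal A}_1-z)^{-1}(0,g)$ is $-zR^1(z)g$.
\eproof

{\it Proof of Corollary 1.2.} By (1.7) and Lemma 2.2, $\|({\cal A}_j-z)^{-1}\|\le C\log(2+|z|)$ for real $z$. (For ${\cal A}_0$ and $z\le-1$ use $\re\langle{\cal A}_0u,u\rangle\ge0$.) By the theorem of Batty and Duyckaerts \cite{BD}, an increasing resolvent bound $F(|z|)$ for a bounded semigroup gives $\|e^{it{\cal A}}{\cal A}^{-1}\|\le C/F_{\log}^{-1}(t/C)$ for large $t$, where $F_{\log}(s)=F(s)(\log(1+F(s))+\log(1+s))$. In our case $F_{\log}(s)=O(\log^2s)$, so $\|e^{it{\cal A}_j}{\cal A}_j^{-1}\|\le Ce^{-2\gamma\sqrt t}$ for some $\gamma>0$. We interpolate this with $\|e^{it{\cal A}_j}\|\le1$. For $\varepsilon<1/2$ no further boundary conditions appear, and the data in the corollary belong to the interpolation space of index $\varepsilon/2$ if $j=0$, and of index $\varepsilon$ if $j=1$.
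\eproof

\section{The case $\Omega_0$ transparent}

In Section 2 the condition on $\Gamma_0$ entered only through Green's formula and the symmetry of the resolvent. That section therefore applies to transparent bodies too, with norms taken on all of $D$. In (2.5) and (2.6), $\varphi$ and $\zeta$ need no longer vanish near $\overline\Omega_0$, provided $\Gamma_0$ is included in $\Sigma$. By (1.6), Lemma 2.2 and the Gearhart--Pr\"uss theorem, Theorem 1.4 reduces to (1.8) for large real $\lambda$.

So let $\Sigma=\partial{\cal O}_1\cup\partial{\cal O}_2$ be the only interface; again $[q]>0$. We shall use the following trace estimate, which avoids the usual loss $h^{-1/2}$ thanks to the jump of $q$.

\begin{lemma}
Let $Z$ be a smooth real vector field, compactly supported in $D$ and tangent to $\Sigma$. If $w\in H^2(\R^n)$ and $\|w\|+h^{-1}\|Pw\|\le C_0$, then
$$\|hZw\|_{L^2(\Sigma)}^2\le C(\|hZw\|+h),$$
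with $C$ independent of $h$ and $w$.
\end{lemma}

Suppose that (1.8) fails on the real axis. Along a sequence $h\to0$ there are outgoing solutions of $Pu=hf$, with $f=\chi f$, such that $\|u\|_{L^2(D)}=1$ and $\|f\|\to0$. By (2.2) and (2.6), $|u|_\partial\to0$ and $\|u\|_{1,D}=O(1)$. For every fixed $\varphi$ with $\partial_\nu\varphi>0$ on $\partial D$, (2.5) gives
$$2\int_D\varphi''(h\nabla u,h\nabla\bar u)+\int_\Sigma[q]\,\partial_\nu\varphi\,|u|^2\le o(1).\eqno{(3.1)}$$
We shall prove that
$$\|u\|_{L^2(\Sigma)}\to0.\eqno{(3.2)}$$
Then (3.1) with $\varphi=|x|^2$ gives $\|h\nabla u\|\to0$, and (2.6) gives $\|u\|\to0$, a contradiction.

Choose coordinates $x=(x_1,x')$ so that a shortest segment between the bodies has endpoints $y_1=(-\ell,0)\in\partial{\cal O}_1$ and $y_2=(\ell,0)\in\partial{\cal O}_2$. Then ${\cal O}_1\subset\{x_1<-\ell\}$ and ${\cal O}_2\subset\{x_1>\ell\}$. Put $F_i=\partial{\cal O}_i\cap\{|x_1|=\ell\}$. Fix $\epsilon>0$ such that $x_1\nu_1<0$ on $\Sigma\cap\{|x_1|\le\ell+\epsilon\}$. Let $\vartheta$ be smooth and non-decreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$ and equal to $1$ on $[\epsilon,\infty)$. Take
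$$\varphi=\frac12|x'|^2+\int_0^{|x_1|-\ell}s\,\vartheta(s)\,ds.$$
This function is smooth and convex, $\partial_1^2\varphi>0$ for $|x_1|>\ell$, and $\partial_\nu\varphi>0$ on $\partial D$. On $\partial{\cal O}_2$,
$$\partial_\nu\varphi=\langle x-y_2,\nu\rangle-(1-\vartheta(x_1-\ell))(x_1-\ell)\nu_1\ge\langle x-y_2,\nu\rangle\ge0.$$
If $\langle x-y_2,\nu\rangle=0$, the tangent plane at $x$ supports ${\cal O}_2$ at $y_2$, so $x\in F_2$. The same reasoning applies to ${\cal O}_1$. Now (3.1) yields
$$h\nabla_{x'}u\to0\ \mbox{ in }L^2(D),\qquad h\partial_1u\to0\ \mbox{ in }L^2_{loc}(D\cap\{|x_1|>\ell\}),\eqno{(3.3)}$$
$$u\to0\ \mbox{ in }L^2_{loc}(\Sigma\setminus(F_1\cup F_2)).\eqno{(3.4)}$$

It remains to estimate the trace near $F_2$, the case of $F_1$ being the same. Write $F_2=\{\ell\}\times F'$. There are $\delta>0$ and a neighbourhood $W$ of $F'$ such that the box $\{|x_1-\ell|<3\delta\}\times W$ misses $\overline{\cal O}_1$, and in this box ${\cal O}_2=\{x_1>g(x')\}$ with $\ell\le g<\ell+\delta$. We have $\nabla g=0$ on $F'$. The fields $Z_i=\partial_i+(\partial_ig)\partial_1$, $2\le i\le n$, are tangent to $\Sigma$.

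Fix $\kappa\in C_0^\infty((\ell-3\delta,\ell+3\delta))$ equal to $1$ on $[\ell-2\delta,\ell+2\delta]$. Given a small $\eta>0$, choose $\rho\in C_0^\infty(W;[0,1])$ equal to $1$ near $F'$ and supported within distance $\eta$ of $F'$. Put $w=\rho(x')\kappa(x_1)u$. By (3.3),
$$h^{-1}Pw=2\rho\kappa'h\partial_1u+o_{L^2}(1),\qquad\|hZ_iw\|\le C\eta+o(1).$$
Here $h\to0$ with $\eta$ fixed, and $C$ does not depend on $\eta$. In particular, $\limsup h^{-1}\|Pw\|$ is bounded independently of $\eta$. Lemma 3.1, applied to $Z_i$ multiplied by a fixed cutoff, gives
$$\limsup\|hZ_iw\|_{L^2(\Sigma)}^2\le C\eta.$$
Next, integration by parts gives
$$2\re\int_{{\cal O}_2}Pw\,\partial_1\bar w=\int_{x_1=g(x')}\Big(\sum_i|hZ_iw|^2-(1+|\nabla g|^2)|h\partial_1w|^2-\widetilde c_2^{\,-2}|w|^2\Big)dx'.$$
In ${\cal O}_2$ the function $\kappa'$ is supported in $x_1\ge\ell+2\delta$. By (3.3), $Pw=o(h)$ in $L^2({\cal O}_2)$, so the left-hand side tends to $0$. Hence $\limsup\|w\|^2_{L^2(\Sigma)}\le C\eta$. Together with (3.4) this gives $\limsup\|u\|^2_{L^2(\partial{\cal O}_2)}\le C\eta$. Since $\eta$ is arbitrary, (3.2) follows.

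\medskip
{\it Proof of Lemma 3.1.} The function $w$ is bounded in the semiclassical space $H_h^2$. Put $w_1=(h^2\Delta-1)^{-1}Pw$ and $w_2=w-w_1$. Then $w_1=O(h)$ in $H^2_h$, and the ordinary trace theorem gives $\|hZw_1\|_{L^2(\Sigma)}^2\le Ch$. Moreover $Pw_2=-(1+q)w_1$. Since $Z$ is tangent to $\Sigma$, we have $Z(qv)=qZv$ for $v\in H^1$. So $y=hZw_2$ satisfies
$$Py=-(1+q)hZw_1+h[h^2\Delta,Z]w_2=O_{L^2}(h).$$
It follows that $y\in H^2$ and $\|y\|_{1,D}\le C(\|hZw\|+h)\le C$. Apply (2.5) to $y$, with any smooth $\varphi$ such that $\partial_\nu\varphi=1$ on $\Sigma$. As $y$ has compact support in $D$, we get
$$\|y\|_{L^2(\Sigma)}^2\le C\left(\|y\|_{1,D}+h^{-1}\|Py\|\right)\|y\|_{1,D}\le C(\|hZw\|+h).$$
\eproof

\section{The case $\Omega_0$ confocal with $\Omega_1$}

After rescaling time we may take $c_1=1$. In the $(x_1,x_2)$-plane we use elliptic coordinates $x_1+ix_2=\sin(\theta+i\mu)$. The curves $|\mu|=const$ and $|\theta|=const$ are confocal ellipses and hyperbolas. If $n\ge3$ we rotate them about the $x_1$-axis. Let ${\cal E}$ be the ellipsoid $|\mu|=1$, and let $p_\pm=(0,\pm\sinh1,0,\dots,0)\in{\cal E}$.

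The set $\{|\theta|>\pi/4,\ |\mu|<3/4\}$ consists of two convex bodies. We round off their edges, leaving the part $|\mu|\le2/3$ of the hyperboloid unchanged, to obtain two smooth bodies with positive principal curvatures. Their union is $\Omega_0$. We take $\Omega_2=\{|x|<3\}$; the constant $a$ is fixed in (5.4). Finally, let
$$\Gamma_1=\{(1+\psi(x))x:\ x\in{\cal E}\},\qquad\psi\in X.$$
Here $X$ is the set of real $\psi\in C^\infty({\cal E})$ with $\|\psi\|_{C^2}<\epsilon_0$ whose derivatives of order $\le2$ vanish at $p_\pm$. For small $\epsilon_0$ the domain $\Omega_1$ is strictly convex, and $\Omega_0\Subset\Omega_1\Subset\Omega_2$. As an open subset of a Fr\'echet space, $X$ is a Baire space.

From now on $G(\lambda)$ denotes either $R^1(\lambda)c^2$, with $V=\Omega$, or $\chi\cR_1(\lambda)\chi c^2$, with $V=\{|x|<\rho_0\}\setminus\overline\Omega_0$. It acts on $L^2(V)$, solves $(\Delta+\lambda^2q)u=f$, and is symmetric for the bilinear pairing. We call $G$ {\it tame} if there is $p$ such that, for every $A>0$, $G$ is holomorphic and $O_A(|\lambda|^p)$ in a region
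$$|\im\lambda|\le A/\log\re\lambda,\qquad\re\lambda\ge C_A.\eqno{(4.1)}$$
For integers $l\ge2$, let $X_l$ be the set of $\psi\in X$ for which $G$ has no pole in the open set
$$\{\re\lambda>l,\ |\im\lambda|<\omega(\re\lambda)/\log\re\lambda\}.$$
Theorem 1.3 rests on two statements, valid for both choices of $G$.

\begin{prop}
For every $\psi\in X$, the resolvent $G$ is not tame, and assertion (iii) of Theorem 1.3 holds.
\end{prop}

\begin{prop}
If $\psi$ is an interior point of some $X_l$, then $G$ is tame.
\end{prop}

If (i) failed, Lemma 2.2 would show that $G$ is tame. So (i) and (iii) hold for all $\psi\in X$.

To prove (ii), we compare nearby interfaces. Let $\Phi$ be a diffeomorphism close to the identity and equal to it outside a thin collar of $\Gamma_1$. Let $G_\Phi$ be the resolvent for the interface $\Phi(\Gamma_1)$, pulled back by $\Phi$. The operator $Q=\Phi^*\Delta(\Phi^*)^{-1}-\Delta$ is supported in the collar, and $\|Q\|_{H^2\to L^2}\le C\|\Phi-id\|_{C^2}$. The resolvent identities
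$$G-G_\Phi=G_\Phi QG=GQG_\Phi$$
hold for $\im\lambda<0$, and hence meromorphically. Thus, wherever neither resolvent has a pole,
$$(I+QG)^{-1}=I-QG_\Phi,\qquad G_\Phi=G(I+QG)^{-1}.\eqno{(4.2)}$$
If $\lambda_0$ is a pole of $G$, then $\oint(\lambda-\lambda_0)^iG\,d\lambda\ne0$ on a small circle, for some integer $i\ge0$. By (4.2) the same is true of $G_\Phi$ when $\Phi$ is close to the identity. So poles persist, and $X_l$ is closed. By the two propositions, $X_l$ has empty interior. Baire's theorem provides $\psi\in X$ which lies in no $X_l$, for either choice of $G$. This proves (ii), since there are no poles with $\im\lambda\le0<\re\lambda$.

\section{Proof of Proposition 4.1}

We construct long closed rays which meet $\Gamma_1$ only twice per period and are not exponentially unstable. We then send Gaussian beams \cite{R} along them.

\medskip
{\it Step 1: closed rays.} First let $\Gamma_1={\cal E}$. The Euclidean metric of the plane is $(\cos^2\theta+\sinh^2\mu)(d\theta^2+d\mu^2)$. Replace arclength $s$ by the time $\tau$ given by $ds=(\cos^2\theta+\sinh^2\mu)d\tau$. The billiard in $\{|\theta|\le\pi/4,\ |\mu|\le1\}$ then separates:
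$$\dot\theta^2=\cos^2\theta-E,\qquad\dot\mu^2=\sinh^2\mu+E,$$
where $E$ is constant and each reflection reverses $\dot\theta$ or $\dot\mu$. For $0<E<1/4$ the crossing times are
$$\tau_\theta=\int_{-\pi/4}^{\pi/4}\frac{d\theta}{\sqrt{\cos^2\theta-E}}\in[\pi/2,\pi],\qquad\tau_\mu=\int_{-1}^1\frac{d\mu}{\sqrt{\sinh^2\mu+E}}\le2\,{\rm arcsinh}\,E^{-1/2}.$$
Also $\tau_\mu\to\infty$ as $E\to0$. So for every large integer $k$ there is $E_k$ with $\tau_\mu=2k\tau_\theta$, and $E_k\le Ce^{-2k}$.

Let $\gamma_k$ be the ray with $E=E_k$ which leaves $p_-$ with $\dot\theta>0$. It reaches $p_+$ at time $\tau_\mu$ and closes up at time $2\tau_\mu$, after $4k$ reflections on the hyperbola. Its length is $T_k\asymp k$. The reflections on the hyperbola are at $\tau$-distance at least $\pi/4$ from those at $p_\pm$. As $|\dot\mu|\ge|\mu|$, they occur where $|\mu|\le e^{-\pi/4}<1/2$. Hence $\gamma_k$ is a billiard trajectory in $\Omega_1\setminus\Omega_0$. Uniformly in $k$, its reflections are transversal and its segments have length bounded below. The angle of incidence $\vartheta_k$ at $p_\pm$ satisfies
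$$\sin\vartheta_k=\sqrt{1-E_k}/\cosh1.\eqno{(5.1)}$$

The linearized Poincar\'e map ${\cal P}$ of $\gamma_k$ splits into $n-1$ symplectic $2\times2$ blocks, one for the plane and one for each direction $x_i$, $i\ge3$. Each block has the eigenvalue $1$. For the planar block, this is because all nearby planar rays with $E=E_k$ are closed. For the others, it is because rotations in the $(x_2,x_i)$-plane move $\gamma_k$ to closed rays. Thus $({\cal P}-I)^2=0$ and ${\cal P}^i=I+i({\cal P}-I)$. Each period contains $O(k)$ reflections, so the linearized transverse flow ${\cal S}(s)$ satisfies
$$\|{\cal S}(s)\|\le e^{Ck},\qquad0\le s\le(k+1)T_k.\eqno{(5.2)}$$
The ray and ${\cal S}$ depend on $\Gamma_1$ only through its 2-jets at $p_\pm$. These facts therefore hold for every $\psi\in X$.

We measure $s$ from the point $x^k$ reached at time $\tau_\theta/4$ after $p_-$. The only other point of $\gamma_k$ with the same $\mu$ is its mirror image in $\{x_1=0\}$. Hence a ball $D_k$ centred at $x^k$, of small fixed radius, meets only one segment of $\gamma_k$ and stays away from $\Gamma_0\cup\Gamma_1$.

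\medskip
{\it Step 2: beams.} We call a quantity {\it moderate} if it is bounded by $e^{Ck}$, with $C$ independent of $k$ and $h$. We take $h=e^{-C_0k}$, where $C_0$ is large compared with the finitely many exponents $C$ that occur.

Follow $\gamma_k$ for $k+1$ periods. At each passage through $p_\pm$ add the refracted ray, which never returns to $\Gamma_1$. Near each of these segments write $x=x_0+\sigma e+y$, where $e$ is the direction and $y\perp e$. Let $s=s_0+\sigma/c$ be the travel time from $x^k$. To the segment we attach
$$h^{1-(n-1)/4}\chi_0(h^{-1/3}|y|)\,\alpha(t,x)\,e^{i(t-\phi(x))/h},\eqno{(5.3)}$$
$$\phi=s+\frac1{2c}\langle H(\sigma)y,y\rangle+O(|y|^3),\qquad\alpha=\alpha_0(\sigma)\beta(t-s)+O(|y|).$$
Here $\chi_0$ is a cutoff equal to $1$ near $0$, and $\beta\ge0$ is a fixed non-zero bump function with small support around $0$. The complex symmetric matrix $H$ and the function $\alpha_0$ solve
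$$H'=-H^2,\qquad\alpha_0'=-\frac12\alpha_0\,\tr H,$$
with $H=-iI$ and $\alpha_0=1$ at $s=0$. For any smooth choice of the remainders in $\phi$ and $\alpha$, these equations imply
$$\nabla\phi\cdot\nabla\phi-q=O(|y|^3),\qquad2q\partial_t\alpha+2\nabla\phi\cdot\nabla\alpha+(\Delta\phi)\alpha=O(|y|).$$

On the boundary near a reflection point, we require the outgoing phases to equal the incident one. For the incident, reflected and transmitted amplitudes we require $\alpha_r=-\alpha_i$ on $\Gamma_0$, and
$$\alpha_i+\alpha_r=\alpha_t,\qquad\alpha_i\partial_\nu\phi_i+\alpha_r\partial_\nu\phi_r=\alpha_t\partial_\nu\phi_t\qquad\mbox{on }\Gamma_1.$$
The 2-jets of the phases and the values of the amplitudes at the reflection point determine the new $H$ and $\alpha_0$. At $p_\pm$ the reflection coefficient is
$$r_k=\frac{\cos\vartheta_k-(c_2^{-2}-\sin^2\vartheta_k)^{1/2}}{\cos\vartheta_k+(c_2^{-2}-\sin^2\vartheta_k)^{1/2}},\qquad1>|r_k|\ge r_*:=\frac{1-c_2}{1+c_2}>0.$$
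By transversality, the variable $y$ of an outgoing segment is a coordinate on the boundary. The matching conditions can therefore be satisfied exactly, within distance $e^{-Ck}\gg h^{1/3}$ of the reflection point, by means of the remainders. We take these to be functions of $y$, respectively of $(t,y)$, times a fixed cutoff in $\sigma$ supported near the start of the segment. They vanish before the next reflection, so they do not accumulate. They also vanish in $D_k$.

We check that all the coefficients are moderate. At a reflection, $H$ is replaced by its mirror image plus a real curvature term, which is the law of the linearized billiard. Hence along $\gamma_k$ we have $H=Y'Y^{-1}$, where $(Y,Y')={\cal S}(s)(I,-iI)$. Since ${\cal S}$ is real and symplectic, $Y^*Y'-Y'^*Y=-2iI$. Therefore
$$\|Y^{-1}\|\le\|Y'\|,\qquad-\im H=(YY^*)^{-1}.$$
By (5.2), $H$ and $(\im H)^{-1}$ are moderate. On a refracted ray, $H(0)$ is obtained from the incident matrix by a uniformly invertible real congruence and the addition of a bounded real matrix. As $H(\sigma)=(H(0)^{-1}+\sigma)^{-1}$, the same bounds hold there for $\sigma\le Ck^2$.

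The quantity $\iota=|\alpha_0|\det(-\im H)^{-1/4}$ is constant along segments and unchanged by reflection at $\Gamma_0$. It is multiplied by $|r_k|$ on reflection at $p_\pm$, and by a bounded factor on transmission. So $\iota\le C$ on all the beams, and $\alpha_0$ is moderate. By the differential equations, the derivatives of $\phi$ and $\alpha$ of any fixed order are moderate as well. Up to an error $O(e^{Ck}h^{1/2})$, the $L^2$ norm of (5.3), divided by $h$, on a transversal section is comparable to $\iota\,\beta(t-s)$.

Let $U$ be the sum of the beams, each restricted to its own layer, for $0\le t\le kT_k$. Each factor $|y|$ contributes $e^{Ck}h^{1/2}$ to an $L^2$ norm. Hence, in each layer,
$$\|(q\partial_t^2-\Delta)U(t)\|\le e^{Ck}h^{1/2}.$$
The trace of $U$ on $\Gamma_0$ and its jump across $\Gamma_1$ come only from $\chi_0$. They are $O(h^\infty)$ with all derivatives, and we remove them by a correction of that size. The jump $J$ of $\partial_\nu U$ is $O(e^{Ck}h)$ in $L^2(\Gamma_1)$, and so are its derivatives with respect to $h\partial_t$ and $h\partial_x$. We remove it by subtracting $\varrho_+\chi_0(\varrho/h)J$, where $\varrho$ is the signed distance to $\Gamma_1$. This term is $O(e^{Ck}h^{5/2})$ in $L^2$, so it contributes another $O(e^{Ck}h^{1/2})$ to the equation.

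In the bounded problem all the refracted rays meet the sphere $\Gamma_2$ at the same angle of incidence $\vartheta_k'$. By (5.1), $\vartheta_k'=\vartheta_\infty'+O(e^{-2k})$ with $\vartheta_\infty'<\pi/2$. We set
$$a=c_2^{-1}\cos\vartheta_\infty'.\eqno{(5.4)}$$
Since $\iota\le C$, each beam then contributes $O(e^{-2k}+e^{Ck}h^{1/2})$ to $(\partial_\nu+a\partial_t)U$ in $L^2(\Gamma_2)$.

Let $u$ be the exact solution, of the bounded or of the exterior wave problem, with the same Cauchy data $(u_0,u_1)$ as $U$. These data lie in $C_0^\infty(D_k)$. Their energy is $O(1)$, and each of their Sobolev norms is bounded by a power of $h^{-1}$. We apply the energy inequality to $w=u-U$. A boundary error $g$ on $\Gamma_2$ is handled by $\re((g-a\partial_tw)\partial_t\bar w)\le|g|^2/(4a)$. For large $C_0$ and $k$ we obtain
$$\|\nabla_{t,x}(u-U)(t)\|\le e^{-k},\qquad0\le t\le kT_k.\eqno{(5.5)}$$

\medskip
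{\it Step 3: conclusion.} Fix $0<\eta<1/2$ with $r_*^{2\eta}\ge e^{-1/2}$, and put $t_k=\lfloor\eta k\rfloor T_k\asymp k^2$. For $|t-t_k|\le T_k/2$ only one beam is present in $D_k$, and it has $\iota\ge e^{-k/2}$. By (5.5), $\|\partial_tu(t_k)\|\ge C^{-1}e^{-k/2}$. The energy is non-increasing, and $E_s(0)\le e^{C_sk}$. Choosing $k\asymp\sqrt t$ with $t_k\ge t$ proves (iii).

Next consider
$$I_k=\int_0^\infty e^{-it/h-(t-t_k)^2/2}\,\partial_tu(t)|_{D_k}\,dt.$$
The times $|t-t_k|>T_k/2$ contribute $O(e^{-k^2/C})$. For the other times we use (5.5) and (5.3). The factors $e^{\pm it/h}$ cancel and $\beta\ge0$, so
$$\|I_k\|\ge C^{-1}e^{-k/2}.\eqno{(5.6)}$$
For $\im\lambda<0$ we have, on $D_k$,
$$v(\lambda):=\int_0^\infty e^{-i\lambda t}\partial_tu\,dt=-i\lambda G(\lambda)(u_1+i\lambda u_0)-u_0,$$
$$I_k=(2\pi)^{-1/2}\int_{\im z=-1}e^{izt_k-z^2/2}\,v(h^{-1}+z)\,dz.$$
On this line $v=O(1)$. Suppose that $G$ is tame. We move the part $|\re z|\le1/(2h)$ of the contour to $\im z=A/\log(1/h)$. The two vertical segments and the tails contribute $O(e^{-1/(Ch^2)})$. Therefore
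$$\|I_k\|\le C_Ah^{-p-C}e^{-At_k/\log(1/h)}+O(e^{-1/(Ch^2)})\le C_A'e^{(C'-A/C')k},$$
where $C'$ does not depend on $A$. For large $A$ this contradicts (5.6) as $k\to\infty$.
\eproof

\section{Proof of Proposition 4.2}

Fix $A$, and let $\lambda$ lie in (4.1) with $C_A$ large. We write $F_1\lesssim F_2$ for $F_1\le C|\lambda|^CF_2$, where $C$ does not depend on $A$ or $\lambda$. We must prove that $\|G(\lambda)\|\lesssim1$. Elliptic regularity, together with (2.1) in the exterior case, gives
$$\|Gf\|_{H^2(V)}\le C|\lambda|^2(\|Gf\|+\|f\|).\eqno{(6.1)}$$

{\it Step 1: complex deformations.} Let $b\in C^\infty(\Gamma_1)$ be real and vanish near $p_\pm$. Extend the radial field $b(x)x/\langle x,\nu\rangle$ to a field $Z$ supported in a fixed collar of $\Gamma_1$, by making it constant along radii and multiplying by a fixed cutoff. The surface $(id+tZ)(\Gamma_1)$ is again a radial graph over ${\cal E}$. Since $\psi$ is interior to $X_l$, there are $L\ge2$ and $\epsilon>0$ such that this graph belongs to $X_l$ whenever $\|b\|_{C^L}\le1$ and $-\epsilon\le t\le\epsilon$. Fix such a $b$.

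Let $Q(t)$ be the operator $Q$ of Section 4 for $\Phi=id+tZ$. Its coefficients are rational in $t$. So it is holomorphic for small complex $t$, with $\|Q(t)\|_{H^2\to L^2}\le C|t|$ and $Q'(0)=[Z,\Delta]$. Put $\sigma=\re\lambda$. We claim that, for an absolute constant $0<\delta<1$,
$$I+Q(t)G(\lambda)\ \mbox{ is invertible for all complex }t\mbox{ with }|t|\le\delta\sigma^{-3}.\eqno{(6.2)}$$

We use a special case of the Bernstein--Siciak cross theorem \cite[Chapter 5]{JP}. Let ${\bf D}$ be the unit disc and ${\bf D}_0=\{|z+i/2|<1/4\}$. Let $F(z,w)$ be a function on $({\bf D}\times(-1,1))\cup({\bf D}_0\times{\bf D})$. Suppose that it is holomorphic in $z\in{\bf D}$ for each $w\in(-1,1)$, and in $w\in{\bf D}$ for each $z\in{\bf D}_0$. Then it extends holomorphically to a fixed neighbourhood of $\{|z|\le1/2,\ |w|\le2\delta\}$, where $\delta>0$ is absolute.

We apply this to the matrix elements of
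$$\left(I+Q(\sigma^{-3}w)\,G(\sigma+2Az/\log\sigma)\right)^{-1}.$$
For real $w$ the inverse exists by (4.2) and the definition of $X_l$. For $z\in{\bf D}_0$ the spectral parameter has imaginary part at most $-A/(2\log\sigma)$, and Green's formula gives $\|G\|\le1$. The inverse then exists for all $w\in{\bf D}$, by (6.1). Thus, for fixed $|z|\le1/2$, the Taylor series at $w=0$ of every matrix element converges for $|w|\le2\delta$. By the uniform boundedness principle, the operator series converges for $|w|\le\delta$. Its sum is still an inverse, which proves (6.2).

\medskip
{\it Step 2: a determinant.} The operator $G=G(\lambda)$ is compact and complex symmetric, so it has a Takagi decomposition
$$Gf=\sum_is_i\,(f,e_i)\,e_i,\qquad s_1\ge s_2\ge\dots>0,$$
with $e_i$ orthonormal and the pairing bilinear. (Diagonalize the compact real-linear symmetric map $f\mapsto G\bar f$.) We have $s_1=\|G\|$, and we may assume $s_1\ge1$. Let $G^\sharp$ be the sum of the $J$ terms with $s_i\ge1$, and let $G^\flat=G-G^\sharp$.

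By (6.1), $\|G^\flat\|_{L^2\to H^2}\le C|\lambda|^2$, and $\|u\|_{H^2}\le C|\lambda|^2\|u\|$ on the span of $e_1,\dots,e_J$. Weyl's law then gives $J\lesssim1$. Moreover
$$(\Delta+\lambda^2q)e_i=s_i^{-1}\bar e_i.\eqno{(6.3)}$$
So $|\Delta e_i|\le C|\lambda|^2|e_i|$ for $i\le J$, and interior $W^{2,r}$ estimates give $\|e_i\|_{C^1}\lesssim1$ on the collar.

For $|t|\le\delta\sigma^{-3}$ we have $\|Q(t)G^\flat\|\le1/2$. Define
$$W(t)=(I+Q(t)G^\flat)^{-1}Q(t)=tW_1+t^2W_2+\dots$$
Then $W_1=[Z,\Delta]$ and $\|W_2\|_{H^2\to L^2}\lesssim1$. Since $I+QG=(I+QG^\flat)(I+WG^\sharp)$, (6.2) shows that $d(t)=\det(I+W(t)G^\sharp)$ has no zero in this disc. Also $d(0)=1$, and $\log|d(t)|$ is at most the trace norm of $W(t)G^\sharp$, which is $\lesssim s_1$. By Carath\'eodory's inequality, the coefficient of $t^2$ in $\log d(t)$ has modulus $\lesssim s_1$. This coefficient equals $\tr(W_2G^\sharp)-\frac12\tr((W_1G^\sharp)^2)$. Therefore
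$$\Big|\sum_{i,j\le J}s_is_j(W_1e_i,e_j)(W_1e_j,e_i)\Big|=\left|\tr((W_1G^\sharp)^2)\right|\lesssim s_1.\eqno{(6.4)}$$
The left-hand side is quadratic in $G$, whereas the bound is linear. We now exploit this.

\medskip
{\it Step 3: the kernel on the interface.} By (6.3) and the divergence theorem,
\begin{align*}
(W_1e_i,e_j)&=-(\Delta e_i,{\rm div}(e_jZ))-(Ze_i,\Delta e_j)\\
&=-\lambda^2[q]\int_{\Gamma_1}b\,e_ie_j+\epsilon_{ij},\qquad|\epsilon_{ij}|\lesssim s_i^{-1}+s_j^{-1}.
\end{align*}
Let $g(x,y)=\sum_{i\le J}s_ie_i(x)e_i(y)$. Insert the last formula in (6.4). The terms containing some $\epsilon_{ij}$ are $\lesssim s_1$. After polarization we obtain
$$\Big|\int_{\Gamma_1}\int_{\Gamma_1}b_1(x)b_2(y)\,g(x,y)^2\Big|\lesssim s_1\|b_1\|_{C^L}\|b_2\|_{C^L}$$
for all real smooth $b_1,b_2$ vanishing near $p_\pm$.

Let $x,y\in\Gamma_1$ and $0<\varrho\le1$. Choose $b_1,b_2\ge0$ of integral $1$, vanishing near $p_\pm$ and supported within distance $\varrho$ of $x$ and $y$ respectively, with $C^L$ norms at most $C\varrho^{-L-n}$. The Lipschitz constant of $g^2$ is $\lesssim s_1^2$. Hence
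$$|g(x,y)|^2\lesssim\varrho s_1^2+\varrho^{-2L-2n}s_1.$$
Taking $\varrho=s_1^{-2\kappa}$ with $2\kappa=(2L+2n+1)^{-1}$, we get
$$|g|\lesssim s_1^{1-\kappa}\quad\mbox{on}\quad\Gamma_1\times\Gamma_1.\eqno{(6.5)}$$

\medskip
{\it Step 4: from the interface to the whole domain.} Let $G_D$ be the resolvent obtained by imposing the Dirichlet condition on both sides of $\Gamma_1$. Its outer part is holomorphic and bounded in a fixed strip at high frequency. This follows from Morawetz's bound $O(\lambda^{-1})$ for the cutoff Dirichlet resolvent of the convex obstacle $\Omega_1$ \cite{M}, from Theorem 1.1 with $m=0$, and from Lemma 2.2. Its inner part is the resolvent of the Dirichlet Laplacian in $\Omega_1\setminus\overline\Omega_0$, whose eigenvalues we denote by $\mu_i^2$.

Suppose first that $\lambda$ lies outside the discs $|z-\mu_i|<\mu_i^{-n-2}$. Then $\|G_D\|_{L^2\to H^2(V\setminus\Gamma_1)}\lesssim1$. Green's formula, continued from $\im\lambda<0$, gives
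$$(Gf,v)=(f,G_Dv)-\int_{\Gamma_1}Gf\,[\partial_\nu G_Dv],\qquad f,v\in L^2(V).$$
Consequently
$$\|Gf\|\lesssim\|f\|+\|Gf\|_{L^2(\Gamma_1)}.\eqno{(6.6)}$$
For $y\in\Gamma_1$ apply this to $f=\sum_{i\le J}e_i(y)\bar e_i$, for which $\|f\|\lesssim1$ and $Gf=g(\cdot,y)$. By (6.5),
$$s_1|e_1(y)|\le\|g(\cdot,y)\|\lesssim s_1^{1-\kappa}.$$
Now apply (6.6) to $f=s_1^{-1}\bar e_1$, for which $Gf=e_1$. We find $1\lesssim s_1^{-1}+s_1^{-\kappa}$, that is, $\|G(\lambda)\|=s_1\lesssim1$.

By Weyl's law, the connected components of the union of the excluded discs have diameter $O(|\lambda|^{-2})$. We apply the above with $2A$ in place of $A$. As $G$ is holomorphic in that larger region, the maximum principle extends the bound to these components. So $G$ is tame.
\eproof

\end{document}
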